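\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\newcommand{\eps}{\varepsilon}

\title[Dynkin Diagrams and the Half-plane Property]{Dynkin Diagrams and the Half-plane Property of Matroids on Eight Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove without a computer the theorem of Kummer and Sert that the half-plane property has exactly $22$ excluded minors on $8$ elements. We describe these matroids by Dynkin diagrams formed by their circuit-hyperplanes.
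\end{abstract}
\maketitle

\section{Introduction}
A matroid has the \emph{half-plane property} (HPP) if its basis generating polynomial has no zero whose coordinates all have positive real part. Choe, Oxley, Sokal and Wagner \cite{COSW} introduced this minor-closed class and decided membership for almost all matroids on at most seven elements. Br\"and\'en \cite{Br} showed that the property is equivalent to the nonnegativity of all Rayleigh differences. Wagner and Wei \cite{WW} showed that one Rayleigh difference is enough once the proper minors are known to have the property, and they completed the case of seven elements. Kummer and Sert \cite{KS} then proved that there are exactly $22$ excluded minors on eight elements, all sparse paving of rank $4$. Their proof, the only one we know of, starts from a catalogue of $1265$ matroids. Of the $309$ that survive a first round of tests, $287$ are certified by semidefinite programming, and the others are ruled out by a computer search and by homotopy continuation.

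We give a proof of this classification (Theorem~\ref{thm:main}) in which every step can be checked by hand. It uses no catalogue and no result of \cite{KS}. In Section~\ref{sec:red}, one formula disposes of rank $3$, and a $\Delta$--$Y$ exchange then disposes of all matroids of rank $4$ that are not sparse paving. The circuit-hyperplanes of the remaining matroids form disjoint unions of Dynkin diagrams (Section~\ref{sec:dyn}). A second formula reads off a Rayleigh difference from two matchings on six points. In Section~\ref{sec:sos} this yields a few short sums of squares, and two extremal arguments show that these suffice for every diagram that avoids three small subdiagrams. In Section~\ref{sec:class} we list the remaining candidates, and four substitutions rule out the half-plane property for $22$ of them.

Several ingredients come from earlier work. The link between eight points in space and the root system $E_7$ is classical, see \cite{DO,Ta}. The use of $\Delta$--$Y$ exchanges on excluded minors follows \cite{AO,OSV}. The leading square in our formula \eqref{eq:delta} is visible in the certificates of \cite{WW}, and Proposition~\ref{prop:twins} overlaps with the results of \cite{AB} on generalized V\'amos matroids. Finally, the data in \cite{KS} guided our work. In particular, the first substitution in Lemma~\ref{lem:small} was suggested by one of the test points given there.

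\section{The half-plane property and Rayleigh differences}
For a set $S$ we write $x^S=\prod_{i\in S}x_i$, and $e_k$ denotes the $k$th elementary symmetric polynomial. We write sets as words, and abbreviate $[ij]=x_ix_j$ and $[ijk]=x_ix_jx_k$. The basis generating polynomial of a matroid $M$ is $h_M=\sum_Bx^B$, and its \emph{Rayleigh differences} are
\[
\Delta_{ij}=\partial_ih_M\cdot\partial_jh_M-h_M\cdot\partial_i\partial_jh_M\qquad(i\ne j).
\]
An \emph{excluded minor} is a matroid without the HPP whose proper minors all have it.

We use the following facts from \cite{COSW}. The HPP is preserved by minors, by duality, and by adding loops or parallel elements. It holds for uniform matroids, for matroids of rank at most two, and for matroids on at most six elements. If $M$ has the HPP and $v,w$ are nonnegative vectors, then $h_M(v+tw)$ is zero or has only real roots.

\begin{thm}[Thm.~5.6 in \cite{Br} and Thm.~3 in \cite{WW}]\label{thm:ww}
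If $M$ has the HPP, then all its Rayleigh differences are nonnegative at all real points. If all proper minors of $M$ have the HPP and one Rayleigh difference is nonnegative at all real points, then $M$ has the HPP.
\end{thm}

\begin{thm}[\cite{COSW,WW}]\label{thm:seven}
The matroids of rank $3$ on seven elements without the HPP are $F_7$, $F_7^-$, $F_7^{--}$, $F_7^{-3}$ and $M(K_4)+e$. Equivalently, they are the simple ones that have no four collinear points, have at least four $3$-point lines, and have no two disjoint $3$-point lines.
\end{thm}

\begin{cor}\label{cor:p7}
Let $M$ be simple of rank $3$ on seven elements, with the HPP and without four collinear points. Suppose that four $3$-point lines meet pairwise. Then three of them pass through a point $f$, and there is exactly one further $3$-point line. It consists of the points other than $f$ that are not on the fourth line. This matroid is called $P_7$.
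\end{cor}

\begin{proof}
If no three of the lines are concurrent, they form $M(K_4)$. Any further lines pass through the seventh point and meet all four, contrary to Theorem~\ref{thm:seven}. So three lines pass through $f$, and all others are transversals of these. Two transversals must be disjoint, and this leaves no room for a third.
\end{proof}

Let $L$ be a set of $k\geq3$ elements with $M|L\cong U_{2,k}$. Then
\[
h_M=P_0+\sum_{i\in L}x_iP_i+e_2(x_L)P,
\]
where $P\neq0$, and $P_0,P_i,P$ involve only variables outside $L$. Put
\[
\Phi_L(M)=\frac1{k-1}\Big(\sum_{i\in L}P_i\Big)^2-\sum_{i\in L}P_i^2-2P_0P.
\]

\begin{lem}\label{lem:line}
If $M$ has the HPP, then $\Phi_L(M)\ge0$. The converse holds if all proper minors of $M$ have the HPP.
\end{lem}

\begin{proof}
Let $L=\{1,\dots,k\}$ and $z_i=Px_i-P_i+\frac1{k-1}\sum_{j\in L}P_j$. Then $2Ph_M=2e_2(z)-\Phi_L$ and $\partial_ih_M=e_1(z)-z_i$. Hence
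\[
2\Delta_{12}=(z_3+\dots+z_k)^2+z_3^2+\dots+z_k^2+\Phi_L.
\]
Wherever $P\ne0$ we can choose $x_3,\dots,x_k$ so that the squares vanish. Both claims now follow from Theorem~\ref{thm:ww} and continuity.
\end{proof}

\section{Reduction to sparse paving matroids}\label{sec:red}

\begin{prop}\label{prop:rank3}
There is no excluded minor of rank $3$ on eight elements.
\end{prop}

\begin{proof}
Suppose that $M$ is one. It is simple and not uniform, so it has a line $L$ with $k\geq3$ points. We show that $\Phi_L\ge0$ for a suitable $L$, which contradicts Lemma~\ref{lem:line}.

Let $N$ be the complement of $L$. We call the pairs in $N$ \emph{edges}, and give an edge the \emph{colour} $i\in L$ if it is collinear with $i$. Let $Q_i$ and $R$ be the sums of the monomials of the edges of colour $i$ and of the uncoloured edges, respectively. Then $P=e_1(x_N)$ and $P_i=e_2(x_N)-Q_i$, so
\begin{equation}\label{eq:rank3}
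\begin{aligned}
\Phi_L&=\tfrac1{k-1}R^2+e_2(x_N)^2-\sum_iQ_i^2-2e_1(x_N)P_0\\
&=\tfrac1{k-1}R^2+\sum_Ke_2(x_K)^2-2\sum_S(1+d_S)x^S.
\end{aligned}
\end{equation}
Here $K$ runs over the lines disjoint from $L$, including those with two points, and $S$ over the $4$-element circuits in $N$. The set $S$ has three pairs of opposite edges, and $d_S$ counts the pairs whose two edges have the same colour. The second equality is a comparison of coefficients. Apart from $R^2/(k-1)$, the monomial $x_i^2x_j^2$ has coefficient $1$ if $ij$ is uncoloured, and $x_i^2x_jx_l$ has coefficient $2$ if $ijl$ lies in some $K$; otherwise they do not occur. For any $4$-set $S$ containing $n$ bases, $x^S$ has coefficient $6-2d_S-2n$.

Suppose that $S$ does not have three coloured edges whose lines meet pairwise. Then
\begin{equation}\label{eq:free}
\text{at least $1+d_S$ pairs of opposite edges of $S$ are uncoloured.}
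\end{equation}
Indeed, if $d_S=0$, then some pair contains no coloured edge, and if one pair has a common colour, then no other edge is coloured. An uncoloured pair with monomials $u,u'$ satisfies $u^2+u'^2\geq2x^S$.

\emph{Case 1: some line $L$ has $k\geq4$ points.} By \eqref{eq:rank3} and \eqref{eq:free} we are done unless $N$ is a $4$-element circuit with three coloured edges whose lines meet pairwise. Restrict $M$ to $N$ and three points $c,c',c''$ of $L$ that include their colours. This gives $P_7$. So, say, one pair of opposite edges has colour $c$, and another has colours $c',c''$. Replacing $c''$ by a fourth point of $L$ contradicts Corollary~\ref{cor:p7}.

From now on no four points are collinear, and ``line'' means $3$-point line.

\emph{Case 2: four lines meet pairwise.} They cover at most seven points, so $M\setminus r=P_7$ for some $r$. Let its lines be $a_1a_2a_3$, $L=b_1b_2b_3$ and the three lines $fa_ib_i$. Any other line is $ra_ib_j$ with $i\neq j$. If $ra_1b_2$ is a line, then so is $ra_3b_1$, by Corollary~\ref{cor:p7} for $M\setminus b_3$, and in turn so is $ra_2b_3$. Thus $r$ lies on no line or on three. The circuits $S$ are the sets $a_ia_jfr$, with $d_S=0$ or $d_S=1$ respectively. For $y=e_2(x_{a_1},x_{a_2},x_{a_3})$ and $w=x_fx_r$ we get $\Phi_L\geq(y-w)^2$ or $\Phi_L=\frac32(y-w)^2$.

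\emph{Case 3: no four lines meet pairwise, and two lines are disjoint.} Choose $L$ disjoint from as many lines as possible, and let $N=12345$.

If $N$ contains two lines $123$ and $145$, the only circuit is $S=2345$. Among the edges $24,35,25,34$ there are no two coloured ones whose lines meet. So $d_S=0$, and one of the pairs $\{24,35\}$, $\{25,34\}$ is uncoloured. Hence $\Phi_L\geq0$.

If $123$ is the only line in $N$, then $45$ is uncoloured by the choice of $L$. The circuits are the sets $ij45$, and
\[
2\sum_Sx^S=2e_2(x_1,x_2,x_3)[45]\le e_2(x_1,x_2,x_3)^2+[45]^2.
\]
If $i4$ and $j5$ have the same colour, then $j4$ and $i5$ are uncoloured by \eqref{eq:free}, and their squares absorb the additional term. This happens at most once, since adjacent edges have different colours.

\emph{Case 4: there are at most three lines, and they meet pairwise.} Again let $N=12345$. Suppose first that $12$ and $34$ have the same colour. With $u=x_1+x_2$, $v=x_3+x_4$ and $z=x_5$ we have $R=uv+z(u+v)$ and
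\[
\Phi_L=\tfrac12R^2+u^2v^2+z^2(u^2+v^2)-2[12](v^2+vz+z^2)-2[34](u^2+uz+z^2).
\]
Since $4[12]\le u^2$ and $4[34]\le v^2$, we obtain $2\Phi_L\geq R^2-uv\cdot z(u+v)\geq0$.

Otherwise we may assume that all coloured edges are among $12,13$. Let $\Phi_L(x)<0$. Declaring one of the sets $T=145,234,235,245,345$ to be a further line gives a matroid that has the HPP, by Theorem~\ref{thm:seven} and Case~3. This adds $2e_1(x_N)x^T$ to $\Phi_L$. So the five numbers $x^T$ have the same nonzero sign, and therefore so do $x_1,\dots,x_5$. Each $x^S$ is a product of two uncoloured edges in at least two ways, except possibly $[14][23]$ and $[15][23]$. Expanding $R^2$ now gives the contradiction
\[
\Phi_L(x)\geq[14]^2+[15]^2+[23]^2-[23]([14]+[15])\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sparse}
Every excluded minor on eight elements is sparse paving of rank $4$.
\end{prop}

\begin{proof}
Such a matroid $M$ is simple and cosimple, and it has rank $4$ by Proposition~\ref{prop:rank3} and duality. By duality again, it suffices to rule out a circuit $L=123$. If there is one, then $\Phi_L(M)$ takes a negative value. If $P_0=0$, then $L$ is also a cocircuit, so $P_1=P_2=P_3$ and $\Phi_L=\frac32P_1^2$. Hence $P_0\ne0$, that is, $L$ is coindependent.

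The $\Delta$--$Y$ exchange on a coindependent triangle is a matroid, with basis generating polynomial
\[
(x_1+x_2+x_3)P_0+[23]P_1+[13]P_2+[12]P_3+[123]P,
\]
see \cite[\S2]{OSV}. Write $f^*=x_4\cdots x_8\,f(1/x_4,\dots,1/x_8)$. The dual $M'$ of this matroid has rank $3$, and
\[
h_{M'}=P^*+\sum_{i=1}^3x_iP_i^*+e_2(x_L)P_0^*.
\]
Thus $\Phi_L(M')$ arises from $\Phi_L(M)$ by inverting the variables and multiplying by a square. So $M'$ does not have the HPP. By Proposition~\ref{prop:rank3}, some $M'\setminus e$ is one of the five matroids of Theorem~\ref{thm:seven}.

If $e\in L$, the formula for $h_{M'}$ shows that $M'\setminus e\cong(M\setminus e)^*$, which has the HPP. So $e\notin L$, and $\Phi_L(M'\setminus e)$ takes a negative value. The four points of $M'\setminus e$ outside $L$ are not collinear, so $\partial_eP\ne0$ and $L$ is a circuit of $M/e$. The polynomials $\Phi_L(M/e)$ and $\Phi_L(M'\setminus e)$ are related by the same inversion. Hence $M/e$ does not have the HPP, a contradiction.
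\end{proof}

\section{Circuit-hyperplanes and Dynkin diagrams}\label{sec:dyn}

\begin{Def}
A \emph{system} is a family $\cF$ of $4$-subsets of an $8$-set $E$, called \emph{blocks}, any two of which share at most two points. Two blocks are \emph{orthogonal} if they share two points and \emph{adjacent} if they share one. The \emph{diagram} of $\cF$ has the blocks as vertices, with an edge between adjacent blocks and a double edge between disjoint ones. We write $\alpha(\cF)$ for the largest number of pairwise orthogonal blocks.
\end{Def}

The sparse paving matroids of rank $4$ on $E$ are the matroids whose non-bases form a system, and we identify the two notions. Duality replaces each block by its complement and preserves the diagram. Subdiagrams are always induced, and $+$ denotes disjoint union.

\begin{lem}\label{lem:dynkin}
Every component of the diagram is a bipartite Dynkin diagram of type $A$, $D$ or $E$, finite or affine. In particular $|\cF|\le2\alpha(\cF)$.
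\end{lem}

\begin{proof}
Let $r_X\in\RR^E$ have entries $\frac12$ on $X$ and $-\frac12$ elsewhere. Then $\langle r_X,r_Y\rangle=|X\cap Y|-2$. So the adjacency matrix of the diagram has no eigenvalue above $2$, and the connected graphs with this property are the finite and affine diagrams of types $A,D,E$ \cite{Sm}. A double edge is a component $\tA_1$. The vectors along a cycle sum to zero, so its length is even.
\end{proof}

Recall that $A_n$ is the path with $n$ vertices, $\tA_n$ is the cycle with $n+1$ vertices, and $\tD_4$ is the star with four leaves. A \emph{pencil} consists of three blocks containing a common pair, and a \emph{copencil} of three blocks avoiding a common pair.

We call $\cF$ \emph{admissible} if all its proper minors have the HPP. The $3$-point lines of the contraction by $e$ come from the blocks through $e$, and two of them meet exactly when the blocks are orthogonal. So Theorem~\ref{thm:seven}, Corollary~\ref{cor:p7} and duality give the following.

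\begin{lem}\label{lem:adm}
\begin{enumerate}[(i)]
\item The contraction by $e$ has the HPP if and only if at most three blocks contain $e$ or two adjacent blocks do. The same holds for the deletion of $e$ and the blocks avoiding $e$. In particular, $\cF$ is admissible if $\alpha(\cF)\le3$.
\item Let $\cF$ be admissible, and let four pairwise orthogonal blocks contain (resp.~avoid) $e$. Then three of them contain (resp.~avoid) a pair $ef$. If $X$ is the fourth, then the symmetric difference of $E\setminus X$ and $ef$ is a block, and no other block contains (resp.~avoids) $e$.
\end{enumerate}
\end{lem}

Write $E=\{1,\dots,6,p,q\}$ and $N=\{1,\dots,6\}$. Let $G$ be the set of pairs $I\subset N$ for which $Ipq$ is a block, and $H$ the set of pairs $J\subset N$ for which $N\setminus J$ is a block. Both are matchings, and the blocks $Ipq$ and $N\setminus J$ are joined by $|I\cap J|$ edges. Every other block is $Tp$ or $Tq$, where the triple $T$ contains no pair of $G$ and meets every pair of $H$. Such a block is adjacent to $Ipq$ when $T\cap I=\emptyset$, and to $N\setminus J$ when $T\supset J$. We call $p,q$ \emph{twins} if there are no blocks $Tp$ or $Tq$.

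\begin{lem}\label{lem:hastwins}
A system has twins if $\alpha\le2$, or if $\alpha=3$ and it contains a pencil or a copencil.
\end{lem}

\begin{proof}
A block containing exactly one of $p,q$ is orthogonal to all blocks of a pencil through $pq$. With duality, this proves the second claim.

If $\alpha\le2$, K\H{o}nig's theorem covers the diagram by at most two cliques, each with one or two blocks. Each clique partitions $E$ into sets of points that its blocks do not separate, of sizes $4,4$ or $3,3,1,1$. We need a part of one partition that meets a part of the other in two points. This is clear unless the cliques are $\{T_1p,T_2p\}$ and $\{T_1'p',T_2'p'\}$. If all $|T_i\cap T'_j|\le1$, then counting shows that all are equal to $1$, that $p'\in T_i$ for some $i$, and that $p\in T'_j$ for some $j$. But then $T_ip$ and $T'_jp'$ share three points.
\end{proof}

Consequently, a subsystem with diagram $\tA_3$ can be labelled so that $G=\{12,34\}$ and $H=\{23,14\}$. Subsystems $A_4$ and $2A_2$, and up to duality $A_3$ and $A_2+A_1$, can be labelled as in Table~\ref{tab}.

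With elementary symmetric polynomials in $x_1,\dots,x_6$, the basis generating polynomial of $\cF$ is
\[
(e_2-a)x_px_q+(e_3-b)x_p+(e_3-c)x_q+(e_4-d),
\]
where $a,b,c,d$ collect the blocks of the four kinds. Put $R=e_3-b-c$ and $\Psi=e_3^2-2(e_2-a)(e_4-d)$. Then $\Delta=\Delta_{pq}$ satisfies
\begin{equation}\label{eq:delta}
\Delta=(e_3-b)(e_3-c)-(e_2-a)(e_4-d)=\tfrac12\big(R^2+\Psi-b^2-c^2\big).
\end{equation}
The polynomial $\Psi$ depends only on $G$ and $H$. To compute it, group the triples in $N$ into \emph{classes} by joining two triples if they contain the same pair of $G$ or avoid the same pair of $H$. Put $\pi=x_1\cdots x_6$.

\begin{lem}\label{lem:psi}
Suppose that each pair of $G$ is disjoint from at most one pair of $H$, and vice versa. Then
\[
\Psi=\sum_{\text{classes }K}\Big(\sum_{T\in K}x^T\Big)^2-2\pi\Big(\kappa+\sum_{(i,j)}\frac{x_i}{x_j}\Big),\qquad\kappa=5-|G\cup H|.
\]
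The last sum runs over all $i\ne j$ such that no pair of $G$ contains $i$ without $j$, and no pair of $H$ contains $j$ without $i$.
\end{lem}

\begin{proof}
We compare coefficients. On both sides $[ijk]^2$ has coefficient $1$, and $[ijk][ijl]$ has coefficient $2$ if $ijpq$ or $ijkl$ is a block, and $0$ otherwise. The coefficient of $\pi$ in $\Psi$ is $20-2(15-|G\cup H|)=-2\kappa$, and no class contains disjoint triples.

For $\pi x_i/x_j$, let $g=1$ if there is a pair $ik\in G$ with $k\ne j$, let $h=1$ if there is a pair $jl\in H$ with $l\neq i$, and let $m=1$ if both exist and $k=l$. Otherwise let these numbers be $0$. The coefficient in $\Psi$ is $6-2(4-g-h+m)$, and that in the sum of squares is $2(gh-m)$. The difference is $-2(1-g)(1-h)$.
\end{proof}

We write $y_I$, $y^J$ and $y_I^J$ for the sum of $x^T$ over the triples that contain $I$, that avoid $J$, and that do at least one of the two. Table~\ref{tab} records the data of Lemma~\ref{lem:psi} for six choices of $G,H$.

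\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|c|l|}\hline
&G&H&\text{larger classes}&\kappa&\text{pairs }(i,j)\\\hline
A_4&12,34&23,45&y_{12}^{45},\,y_{34},\,y^{23}&1&21,51,54,56,61\\\hline
2A_2&12,56&23,45&y_{12}^{45},\,y_{56}^{23}&1&21,31,32,36,41,45,46,56\\\hline
A_2+A_1&12,56&23&y_{12},\,y_{56}^{23}&2&21,31,32,34,35,36,\\
&&&&&41,45,46,56,65\\\hline
A_3&12,34&23&y_{12},\,y_{34},\,y^{23}&2&21,34,51,54,56,61,64,65\\\hline
\tA_5&12,34,56&23,45,16&y_{12}^{45},\,y_{34}^{16},\,y_{56}^{23}&-1&\text{none}\\\hline
\text{pencil}&12,34,56&\emptyset&y_{12},\,y_{34},\,y_{56}&2&12,21,34,43,56,65\\\hline
\end{array}
\]
\caption{Classes that are not listed consist of a single triple.}\label{tab}
\end{table}

\section{Systems with the half-plane property}\label{sec:sos}

\begin{Def}
A system is \emph{tame} if its diagram contains none of $4A_1$, $\tA_1+A_2+A_1$ and $\tA_3+A_2$.
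\end{Def}

Tame systems are admissible, and we will show that they have the HPP. By Theorem~\ref{thm:ww}, an admissible system has the HPP as soon as $\Delta\geq0$. We repeatedly use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:cs}
R^2+\ell_1^2+\dots+\ell_m^2\geq\tfrac1{m+1}(R-\ell_1-\dots-\ell_m)^2.
\end{equation}

\begin{lem}\label{lem:cert}
We have $\Delta\geq0$ for the following systems, each given by a row of Table~\ref{tab} and further blocks.
\begin{enumerate}[(a)]
\item $A_4$ and $Tp$, where $T\in\{235,246,356\}$.
\item $2A_2$ and either $Tp$ or $Tp,T'q$, where $T\neq T'$ lie in $\Lambda=\{135,234,245,346\}$.
\item $2A_2$ alone, or with $135p,246p$, or with $235p,346p,134q,245q$.
\item $2A_2$ and $345p,234q$.
\item $A_2+A_1$ and $345p,236q$.
\item $A_3$ and $235p,236q$.
\item $\tA_5$ and $135p,246p$.
\item The pencil alone.
\end{enumerate}
\end{lem}

\begin{proof}
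Each identity below is read off from Table~\ref{tab}. One uses that $x^Tx^{T'}$ equals $\pi$ if $T,T'$ are disjoint, and equals $\pi x_i/x_j$ if they share only $i$ and both miss $j$.

(a) We have
\begin{align*}
\Psi={}&(y_{12}^{45})^2+(y^{23})^2+[235]^2+[246]^2+[356]^2\\
&+(y_{34}-[256])^2+([245]-[135])^2-2[135][256].
\end{align*}
Subtracting $b^2$ leaves six squares, so $2\Delta\geq\frac47([135]+[256])^2-2[135][256]\geq0$.

(b) With $u=[345]$ and $v=[246]$,
\[
\Psi=(y_{56}^{23})^2+\sum_{T\in\Lambda}(x^T)^2+(y_{12}^{45}-u)^2+([134]-v)^2+([235]-v)^2-v^2-2uv.
\]
Subtracting $b^2+c^2$ leaves at most seven of the first eight squares. So
\[
2\Delta\geq\tfrac18(2u+3v)^2-v^2-2uv=\tfrac18(2u-v)^2.
\]

(c) Here $\Psi-b^2-c^2$ is a sum of squares, because
\begin{align*}
\Psi={}&(y_{12}^{45}-[345])^2+(y_{56}^{23}-[234])^2\\
&+([135]+[246])^2+([235]+[346])^2+([134]+[245])^2.
\end{align*}

(d) Let $u=([235],[134],[246])$ and $v=([346],[245],[135])$, with coordinate sums $U$ and $V$. Then
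\begin{align*}
2\Delta&=R^2+(y_{12}^{45})^2+(y_{56}^{23})^2+\|u-v\|^2-2e_2(u)-2e_2(v)\\
&\geq\tfrac13(U+V)^2+\tfrac13(U-V)^2-\tfrac23U^2-\tfrac23V^2=0.
\end{align*}

(e) Let $u=[135]+[245]$, $v=[136]+[246]$, $s=u+v$ and $t=[346]+[235]$. Then
\begin{align*}
2\Delta={}&R^2+y_{12}^2+(y_{56}^{23})^2+([134]-[245]-[246])^2+([234]-[135]-[136])^2\\
&+[135]^2+[245]^2+[136]^2+[246]^2\\
&+([346]-[235])^2-([346]-[235])(u-v)-s^2-st.
\end{align*}
The first line is at least $\frac15(2s+t)^2$, and the second is at least $\frac14s^2+\frac14(u-v)^2$. Hence $2\Delta\geq\frac15(2s+t)^2-\frac34s^2-st=\frac1{20}(s-2t)^2$.

(f) We have
\begin{align*}
2\Delta={}&R^2+(y^{23})^2+(y_{12}-[356])^2+(y_{34}-[256])^2\\
&+([135]-[245])^2+([136]-[246])^2.
\end{align*}

(g) We have $2\Delta=R^2+(y_{12}^{45})^2+(y_{34}^{16})^2+(y_{56}^{23})^2$.

(h) The eight transversals of $12,34,56$ are the vertices of a cube. Let $w$ be the vector of their monomials, and let $Q$ be the adjacency matrix of the graph joining vertices at distance at least two. Then
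\[
2\Delta=R^2+y_{12}^2+y_{34}^2+y_{56}^2+\big(\|w\|^2-\tfrac12w^tQw\big).
\]
The matrix $Q$ has eigenvalue $4$ on the constant vector, and its other eigenvalues are $-2,0,2$. So $2\Delta\geq\frac14e_1(w)^2-\frac18e_1(w)^2\geq0$.
\end{proof}

\begin{lem}\label{lem:56}
The following systems have the HPP.
\begin{enumerate}[(a)]
\item Every tame system with two disjoint blocks and no pencil.
\item The system $3\tA_1$ with twins given by $G=H=\{12,34,56\}$.
\item The system $\tA_3+A_1$ with twins given by $G=\{12,34,56\}$, $H=\{23,14\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_k=e_k(x_1,\dots,x_4)$ and $y=[56]f_1$. For $m=1,2,3$ let $(u_m,u_m')$ be $([12],[34])$, $([14],[23])$, $([13],[24])$. Put
\[
\Theta=\sum_m(u_m^2+u_m'^2)-2f_4=(u_1+u_1')^2+(u_2-u_2')^2+(u_3-u_3')^2,
\]
where the three indices may be permuted. For $G=H=\{56\}$, Lemma~\ref{lem:psi} gives
\[
\Psi=(y-f_3)^2+(x_5^2+x_6^2)\Theta.
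\]

(a) Let $X$ and $E\setminus X$ be blocks. Every other block is the union of a pair in $X$ and a pair in $E\setminus X$, and so it splits both sets into halves. No pair is used twice, as there is no pencil. Among three blocks that split $X$ in three different ways there is at most one adjacency, since adjacent ones use complementary pairs in $E\setminus X$. Together with $X$ and $E\setminus X$ they would contradict tameness. So some splitting of $X$ is unused, and likewise some splitting of $E\setminus X$. Label these $56|pq$ and $13|24$. Then $G=H=\{56\}$. Each of $b,c$ has at most one term containing $x_5$ and one containing $x_6$, so
\[
b^2+c^2\le(x_5^2+x_6^2)(u_1^2+u_1'^2+u_2^2+u_2'^2)\le(x_5^2+x_6^2)\Theta\le\Psi.
\]

(b) Exchange the labels $q$ and $5$. Then $G=H=\{56\}$ and $b^2+c^2=(x_5^2+x_6^2)(u_1+u_1')^2\le\Psi$.

(c) The same exchange gives $G=\{56\}$, $H=\emptyset$, $b=x_5(u_1+u_1')$ and $c=x_6(u_2+u_2')$. With $\xi_i=f_4/x_i$ for $i\le4$, Lemma~\ref{lem:psi} gives
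\[
\Psi=y^2-2yf_3+\|\xi\|^2+(x_5^2+x_6^2)\Theta-2(x_5+x_6)f_1f_4.
\]
For $u_m=[ij]$ put $\sigma_m=2(\xi_i+\xi_j)-f_3$. Then
\[
4\|\xi\|^2=f_3^2+\sum_m\sigma_m^2,\qquad 2f_1f_4=(u_m+u_m')f_3+(u_m-u_m')\sigma_m.
\]
Let $(l,m)$ run over $(5,2),(5,3),(6,1),(6,3)$, and put $W=\sum x_l(u_m+u_m')$ and $\delta_{lm}=x_l(u_m-u_m')$. Then $R=y+f_3+W$ and
\begin{align*}
2\Delta={}&R^2+y^2-2yf_3+\tfrac14f_3^2-\tfrac12Wf_3\\
&+\tfrac14\sum_m\sigma_m^2+\sum_{(l,m)}\big(\delta_{lm}^2-\tfrac12\delta_{lm}\sigma_m\big).
\end{align*}
The first line equals $\frac12(2y+W)^2+\frac12(W+\frac32f_3)^2+\frac18f_3^2$. The second is nonnegative because $\delta^2-\frac12\delta\sigma\geq-\frac1{16}\sigma^2$.
\end{proof}

No further sums of squares are needed. All other tame systems will be reduced to those above.

\begin{prop}\label{prop:twins}
Every system with twins has the HPP.
\end{prop}

\begin{proof}
Let $p,q$ be twins. Orthogonal blocks correspond to disjoint pairs in $N$, so $\alpha\le3$ and the system is admissible. Suppose that $\Delta(x)<0$, that is,
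\[
\Big(e_2-\sum_{I\in G}x^I\Big)\Big(e_4-\sum_{J\in H}\pi/x^J\Big)>e_3^2.
\]
We may assume that no $x_i$ is zero and that $k\le3$ of them are negative. Let $\sigma$ be the common sign of the two factors. Keep $x$ fixed, and replace $G$ and $H$ by matchings that maximize $\sigma$ times the first and second factor, respectively. This gives another system with twins, and the inequality persists.

Now $G$ is a matching of greatest weight $\sum|x^I|$ among the pairs with $\sigma x^I<0$, and $H$ is one of greatest weight $\sum1/|x^J|$ among the pairs with $\sigma\pi x^J<0$. By the rearrangement inequality we may take them as follows, where size means absolute value.
\begin{itemize}
\item For $k=0$ we have $\sigma=1$ and $G=H=\emptyset$.
\item For $k=1$, one matching joins the negative coordinate to the largest or the smallest positive one, and the other matches the remaining four. This is a pencil or a copencil.
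\item For $k=2$ and $\sigma=1$, the negative coordinates are matched with the two largest positive ones in $G$, and with the two smallest in $H$. This is $2A_2$.
\item For $k=2$ and $\sigma=-1$, both matchings consist of the negative pair, the two largest positive coordinates, and the two smallest. This is Lemma~\ref{lem:56}(b).
\item For $k=3$, one matching joins the positive to the negative coordinates in order of size. The other joins the two smallest of each sign, or the two largest of each sign. Up to duality this is Lemma~\ref{lem:56}(c).
\end{itemize}
All these systems have the HPP, which contradicts Theorem~\ref{thm:ww}.
\end{proof}

\begin{lem}\label{lem:exc}
An admissible system with diagram $\tD_4$ or $\tA_7$ has the HPP.
\end{lem}

\begin{proof}
For $\tD_4$, label a subsystem $A_3$ as in Table~\ref{tab}, dualizing if necessary. The two other blocks are adjacent to $1456$ only, so they are $235p,236q$, up to exchanging $p$ and $q$. Apply Lemma~\ref{lem:cert}(f).

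For $\tA_7$, label two opposite edges of the cycle as the row $2A_2$. Each of these four blocks has a further neighbour that is orthogonal to the other three. These neighbours must have the triples $235,346,134,245$. The triples $235$ and $245$ carry different letters $p,q$, and so do $134$ and $346$. The triples $235$ and $346$ carry the same letter, as there is no $4$-cycle. Apply Lemma~\ref{lem:cert}(c).
\end{proof}

\begin{prop}\label{prop:tame}
Every tame system has the HPP.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:twins}, Lemma~\ref{lem:hastwins} and Lemma~\ref{lem:56}(a), we may assume that $\alpha=3$ and that there are no twins, pencils, copencils or disjoint blocks.

\emph{Five or six blocks.} By Lemma~\ref{lem:dynkin} the diagram is in one of the following groups.
\begin{enumerate}
\item $A_5$, $D_5$, $A_4+A_1$. These are $A_4$ with one more block.
\item $A_3+A_2$, $2A_2+A_1$. These are $2A_2$ with one more block.
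\item $A_6$, $E_6$, $A_4+A_2$, $3A_2$. These are $2A_2$ with two more blocks that are adjacent to each other.
\item $\tA_5$.
\item $\tA_3+A_1$.
\end{enumerate}
In (1) we may write the extra block as $Tp$ with $T\in\{235,246,356,256,135,245\}$. Duality followed by the permutation $(15)(24)(pq)$ preserves $A_4$ and exchanges the last three triples with the first three. So Lemma~\ref{lem:cert}(a) applies.

In (2)--(4), a further pair in $G$ or $H$ would create a pencil or a copencil. So the extra blocks have their triples in $\Lambda$ or in $\Lambda'=\{246,345,235,134\}$. The symmetry $i\mapsto7-i$ of $2A_2$ exchanges $\Lambda$ and $\Lambda'$, so Lemma~\ref{lem:cert}(b) settles (2). In (3), adjacent blocks with the same letter have the triples $135,246$, which is Lemma~\ref{lem:cert}(c). Adjacent blocks with different letters have triples that share one point. Such triples lie both in $\Lambda$ or both in $\Lambda'$, where Lemma~\ref{lem:cert}(b) applies, or else they are $134,245$ or $235,346$, which give $\tA_3+A_2$. In (4) each extra block has two neighbours in $2A_2$, which forces the system of Lemma~\ref{lem:cert}(d).

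In (5), take $G=\{12,34\}$ and $H=\{23,14\}$. The fifth block has one of the triples $135,136,245,246$, and all choices are equivalent under $(pq)$, $(56)$ and $(12)(34)$. So there is just one such system without twins, namely that of Lemma~\ref{lem:cert}(e).

\emph{Four blocks.} Three orthogonal blocks that form neither a pencil nor a copencil have exactly one common point. We label them $234p$, $135p$, $126p$. They are preserved by simultaneous permutations of $1,2,3$ and $4,5,6$, and by duality followed by $(14)(25)(36)(pq)$. The fourth block is adjacent to one of them. Up to these symmetries it appears in the left column below.
\[
\begin{array}{c|l}
\text{fourth block}&\text{triples }T\\\hline
56pq&124,\ 134,\ 145,\ 146,\ 235,\ 245\\
125q&134,\ 146,\ 236,\ 346,\ 356,\ 456\\
146q&125,\ 235,\ 236,\ 245,\ 256,\ 356\\
456q&123,\ 124,\ 125,\ 134,\ 136,\ 235
\end{array}
\]
Add a block $Tq$ with $T$ from the same row. For $T=123$ we obtain $\tD_4$, which is admissible by Lemma~\ref{lem:adm}(i), since no point lies in all or in none of its four leaves. Otherwise we obtain a diagram on five vertices with two disjoint edges and no double edge, which is tame. In each case the larger system has the HPP.

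Adding $Tq$ replaces $\Delta$ by $\Delta-(e_3-b)x^T$. So if $\Delta(x)<0$, the six numbers $x^T$ have the same nonzero sign. Comparing triples that differ in one point, we see that $x_1,\dots,x_6$ have the same sign, and we may take them positive. Then
\[
\Delta(x)\geq(e_3-b)(e_3-c)-e_2e_4.
\]
On the right, the monomials $[ijk]^2$, $[ijk][ijl]$ and $\pi$ have nonnegative coefficients. The coefficient of $\pi x_i/x_j$ is at least $2-n$, where $n$ counts the triples of $b$ and $c$ that contain $i$ and miss $j$. We have $n\le2$ except for $c=[125]$ and $(i,j)=(1,4)$. There the term $-[123][156]$ is absorbed by the terms $[123]^2+[156]^2$. So $\Delta(x)\geq0$, a contradiction.

\emph{Three blocks.} The same argument applies with the first row of triples, since the larger systems are tame and have four blocks.
\end{proof}

\section{Classification of the excluded minors on eight elements}\label{sec:class}
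It remains to list the admissible systems that are not tame, and to decide which of them have the HPP. We count up to isomorphism.

\begin{lem}\label{lem:small}
Six systems with $\alpha\le3$ are not tame. Two of them have diagram $\tA_1+A_2+A_1$ and are dual to each other. There is one for each of $2\tA_1+A_2$, $\tA_1+2A_2$, $\tA_1+A_4$ and $\tA_3+A_2$. None has the HPP.
\end{lem}

\begin{proof}
The list of diagrams follows from Lemma~\ref{lem:dynkin}. Label a component $A_2$ as $135p,246p$. The blocks orthogonal to both come from pairs in $G$ or $H$ that consist of an odd and an even number. For $\tA_1+A_2+A_1$ we may take $56\in G\cap H$, and either $12\in G$ or $12\in H$. These two systems are dual, and they differ in whether the isolated block contains the common point of $A_2$. For $2\tA_1+A_2$ we may take $G=H=\{12,56\}$, and for $\tA_1+2A_2$ we may take $G=\{12,56\}$, $H=\{23,56\}$. The blocks orthogonal to the row $A_4$ of Table~\ref{tab} have triples $135$ or $246$, so $\tA_1+A_4$ is unique too.

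Up to duality, these five systems contain $1234$, $56pq$, $135p$, $246p$, $12pq$. Substitute
\[
(x_1,x_2,x_3,x_4)=(9,3,3,1),\qquad(x_p,x_q,x_5,x_6)=t\cdot(9,3,3,1).
\]
At $(9,3,3,1)$ we have $(e_1,e_2,e_3)=(16,78,144)$. So the basis generating polynomial becomes $t(2304+\gamma t+2304t^2)$ with
\[
0\le\gamma\le78^2-729-27-729=4599<2\cdot2304.
\]
It has non-real roots.

For $\tA_3+A_2$ take $G=\{12,34\}$ and $H=\{23,14\}$. By the symmetries $(pq)$, $(56)$, $(12)(34)$, one further block is $135p$. The last is $246p$ or $245q$, and $(24)(5p)(6q)$ exchanges these choices. Take $246p$ and $x=(1,1,1,1,-1,-1)$. Then $(e_2,e_3,e_4)=(-1,-4,-1)$ and $(a,b,c,d)=(2,-2,0,2)$, so $\Delta(x)=8-9<0$.
\end{proof}

\begin{lem}\label{lem:p7}
Consider the admissible systems in which four pairwise orthogonal blocks contain, or avoid, a common point. Exactly eight of them do not have the HPP. These are a dual pair for each of $A_2+3A_1$, $A_2+A_3+A_1$, $A_2+A_5$, and a self-dual system for each of $2\tA_3+A_1$, $2\tA_3+\tA_1$.
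\end{lem}

\begin{proof}
By duality and Lemma~\ref{lem:adm}(ii), we may assume that the blocks through $p$ are $12pq$, $34pq$, $56pq$, $135p$, $246p$. Then each pair of $H$ consists of an odd and an even number.

Suppose first that there is no block $Tq$. If $56\in H$, then Lemma~\ref{lem:adm}(ii) for $12pq,34pq,1234,135p$ produces the block $245q$. If $23,14\in H$, the same follows from $56pq,1456,2356,135p$. So $G$ and $H$ form no alternating cycle of length $2$ or $4$, and by symmetry $H$ consists of the first $m$ of the pairs $23,45,16$, where $0\le m\le3$. These four systems are admissible by Lemma~\ref{lem:adm}(i): a point in four pairwise orthogonal blocks must be $p$, a point avoided by four must be $q$, and $135p,246p$ are adjacent. For $m=3$ the system has the HPP by Lemma~\ref{lem:cert}(g).

For $m=0,1,2$ we get the first three diagrams. These systems contain a pencil but no copencil, so they are not self-dual. Substitute $x=(z_1,z_1,z_2,z_2,z_3,z_3)$. Let $g_k=e_k(z)$, and let $\omega$ be the sum of the last $3-m$ of $z_3,z_1,z_2$. Then $e_2-a=4g_2$, $e_3=2g_1g_2+2g_3$, $b=2g_3$ and $e_4-d=g_2^2+g_3(g_1+\omega)$. Hence
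\[
\Delta=4g_2\,(g_1^2g_2-g_2^2-g_3\omega).
\]
At $z=(2,2,-1)$ the factor $g_2$ changes sign while $g_3\omega\ne0$. So $\Delta$ takes negative values.

Now suppose that there is a block $Tq$. By symmetry it is $136q$. By Lemma~\ref{lem:adm}(ii), $245q$ is a block, and no further block contains $q$. Applied to the copencil $135p,136q,56pq$ together with $12pq$ or $34pq$, the same lemma gives $14,23\in H$. So $H$ is $\{14,23\}$ or $\{14,23,56\}$, and we get the last two diagrams. Every point lies in two adjacent blocks of the two $4$-cycles and is avoided by two adjacent ones, so both systems are admissible. Each has four orthogonal blocks avoiding the point $4$. So its dual is again among the systems just listed, and the diagram shows that it is self-dual. At $x=(1,1,1,1,-1,-1)$ we have $b=c=-2$ and $a,d\geq2$, so $\Delta(x)\le4-9<0$.
\end{proof}

\begin{lem}\label{lem:tetra}
Exactly eight of the remaining admissible systems with $\alpha\geq4$ do not have the HPP. They are self-dual, with diagrams
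\[
4A_1,\quad A_3+2A_1,\quad2A_3,\quad A_5+A_1,\quad A_7,\quad\tA_3+2A_1,\quad\tA_3+A_3,\quad2\tA_3.
\]
\end{lem}

\begin{proof}
Let $X_1,\dots,X_4$ be pairwise orthogonal. Each point lies in one, two or three of them, so $\sum r_{X_i}$ has entries in $\{0,\pm1\}$. This vector has squared length $8$ and coordinate sum $0$. Hence four points $S=\{s_1,\dots,s_4\}$ lie in three of the blocks, and four points $T=\{t_1,\dots,t_4\}$ lie in one. Its inner product with each $r_{X_i}$ is $2$, so we can number the points such that $X_i=(S\setminus s_i)\cup t_i$.

No other block contains three points of $S$. A block with two points of $S$ must be $s_is_jt_it_j$. This block, like the complement of $X_i$, would be a fourth orthogonal block through $s_i$. So any further block is $T$ or
\[
Y_{ij}=s_i\cup(T\setminus t_j),\qquad i\ne j.
\]
If $T$ is a block, then no $Y_{ij}$ is, and the diagram is $\tD_4$. Otherwise draw an arc $i\to j$ for each block $Y_{ij}$. The arcs have distinct heads and distinct tails, and $Y_{ij}$ is adjacent exactly to $X_i$ and $X_j$. A directed triangle avoiding $m$ would give four orthogonal blocks through $t_m$. So the arcs form disjoint directed paths and even cycles on four vertices. The $4$-cycle gives $\tA_7$, and the other eight possibilities give the diagrams in the statement. By Lemma~\ref{lem:exc}, only these eight need to be considered.

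Duality followed by the exchange $s_i\leftrightarrow t_i$ reverses the arcs, so the eight systems are self-dual. If four blocks contain $s_m$, they include an adjacent pair $Y_{mj},X_j$. If four blocks contain $t_m$, they include an adjacent pair $X_m,Y_{mj}$, as there is no directed triangle. So the systems are admissible.

In each of the eight cases we can number the vertices so that every arc within $\{1,2,3\}$ joins $1$ and $2$, and so that the number $n$ of these arcs is positive unless there are no arcs at all. Take $p=s_4$ and $q=t_4$, and substitute
\[
(x_{s_1},x_{s_2},x_{s_3})=(-1,-1,2),\qquad(x_{t_1},x_{t_2},x_{t_3})=\eps\cdot(2,2,-1).
\]
Then $e_2=-3$, $e_3=2-9\eps-4\eps^3$, $e_4=6\eps$, $b=-9\eps$ and $c=2+2n\eps^2$, while $a=O(\eps^2)$ and $d=O(\eps^3)$. Hence $\Delta=-4n\eps^2+O(\eps^3)$. If there are no arcs, then $a=d=0$ and $\Delta=-8\eps^3+O(\eps^4)$. In both cases $\Delta<0$ for small $\eps>0$.
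\end{proof}

\begin{thm}\label{thm:main}
Up to isomorphism, the half-plane property has exactly $22$ excluded minors on eight elements. All of them are sparse paving of rank $4$. There is one pair of mutually dual matroids for each of the diagrams
\[
\tA_1+A_2+A_1,\quad A_2+3A_1,\quad A_2+A_3+A_1,\quad A_2+A_5,
\]
and one self-dual matroid for each of the diagrams
\begin{gather*}
2\tA_1+A_2,\quad\tA_1+2A_2,\quad\tA_1+A_4,\quad\tA_3+A_2,\quad2\tA_3+A_1,\quad2\tA_3+\tA_1,\\
4A_1,\quad A_3+2A_1,\quad2A_3,\quad A_5+A_1,\quad A_7,\quad\tA_3+2A_1,\quad\tA_3+A_3,\quad2\tA_3.
\end{gather*}
Their circuit-hyperplanes are given in the proofs of Lemmas~\ref{lem:small}--\ref{lem:tetra}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:sparse}, the excluded minors on eight elements are the admissible systems without the HPP. By Proposition~\ref{prop:tame} none of them is tame. Lemmas~\ref{lem:small}, \ref{lem:p7} and \ref{lem:tetra} list the $6+8+8$ that remain.
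\end{proof}

\begin{cor}
A matroid on at most eight elements has the half-plane property if and only if it has no minor among the following $32$ matroids: the five of Theorem~\ref{thm:seven}, their duals, and the $22$ of Theorem~\ref{thm:main}.
\end{cor}

\begin{rem}
In \cite{KS} the $22$ matroids are named by their positions in a software catalogue, and some are also described explicitly. The matroid $\mathcal M_{431}$ there has diagram $4A_1$, and the free coextension of $P_7$ has diagram $A_2+3A_1$. The matroid $P_8$ and its relaxations $P_8'$, $P_8''$, $P_8'''$ have diagrams $2\tA_3+\tA_1$, $2\tA_3+A_1$, $2\tA_3$ and $\tA_3+A_3$.
\end{rem}

\end{document}
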